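\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\below}{\sqsubseteq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\Ball}{\mathbf B}
\newcommand{\oFS}{\omega\mathbf{FS}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The largest cartesian closed category of\\
countably based domains has no universal object}
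\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Jung, the FS-domains form the largest cartesian closed category
of countably based continuous domains. We prove that this category has no
universal object and that no countable stock of domains generates it.
More precisely, we construct continuum many countably based FS-domains such that
any given countably based space has only countably many of them as retracts.
This remains true when retractions are weakened to approximate factorisations of
the identity.
Thus Scott's presentation of data types as retracts of a single domain, which
works for continuous lattices, bounded complete domains and retracts of bifinite
domains, cannot be extended to Jung's category.
As applications, we show that there are continuum many cartesian closed
categories between the retracts of bifinite domains and the FS-domains, that no
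countably based domain of codes presents all countably based FS-domains, and that
some of them are not retracts of any effectively given domain.
Our examples are domains of formal balls. The proof turns monotone maps between
them into bounded linear operators by averaging twice.
\end{abstract}

\section{Introduction}

Much of domain theory~\cite{AJ} proceeds by obtaining complicated domains from a
small supply of simple ones. Scott's \(D_\infty\) is a bilimit of finite
lattices~\cite{Scott72}, and every countably based continuous lattice is a retract
of the powerset of the natural numbers~\cite{Scott76}. In their constructive and
predicative development, de Jong and Escard\'o~\cite{dJE} follow the same
strategy: they find small bases for exponentials of continuous lattices by
exhibiting these as retracts of algebraic lattices, and they end by asking how to
go beyond lattices.

Classically, it is known exactly how far exponentials of countably based domains
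can go. We ask whether the strategy goes equally far, and we show that it does
not, whichever countable supply of simple domains one starts from.

\subsection{Universal domains}
An object of a category of domains is \emph{universal} if every object is a
retract of it. Given one, data types become idempotent maps on a single domain
and recursive type equations become ordinary fixed point equations. In a
cartesian closed category, a universal object is also a model of the untyped
\(\lambda\)-calculus that contains every type.

As larger cartesian closed categories of countably based domains were found,
universal objects were constructed for them. This was done by Scott for continuous
lattices~\cite{Scott76}, by Plotkin for pairwise complete domains~\cite{Plotkin},
by Scott again for bounded complete domains~\cite{Scott82}, and by Gunter for
bifinite domains~\cite{Gunter}. Gunter's domain is also universal for the retracts
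of countably based bifinite domains.

\subsection{FS-domains}
For algebraic domains this list is complete, because Smyth~\cite{Smyth} proved that
the bifinite domains form the largest cartesian closed category in the countably
based case. For continuous domains, Jung~\cite{Jung} showed that the largest one
is the category \(\oFS\) of countably based \emph{FS-domains}.

Unlike the earlier classes, FS-domains are not defined by saying what they are
built from. The first candidate for such a description was that they are retracts
of bilimits of finite posets. If finite posets are not enough, one may still hope
to repair the description by allowing further building blocks, such as the
probabilistic powerdomains of finite posets, or by finding a universal FS-domain.

\subsection{Contributions}
We rule out all repairs of this kind at once. Say that a set \(\U\) of topological
spaces \emph{generates} a dcpo \(D\) if the identity on \(D\) lies in the Scott
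closure of the set of maps that factor through a member of \(\U\). Retracts,
bilimits and directed approximations of the identity are all special cases. Our
main result (Theorem~\ref{thm:main}) is the following.

\begin{maintheorem}
There is a family \((D_p)_{1\le p<2}\) of countably based FS-domains with this
property: if \(\kappa\) is an infinite cardinal and \(\U\) is a set of at most
\(\kappa\) spaces, each having a base of cardinality at most \(\kappa\), then
\(\U\) generates \(D_p\) for at most \(\kappa\) values of \(p\).
\end{maintheorem}

In particular, \(\oFS\) has no universal object. The least size of a basis for a
domain having all objects of \(\oFS\) as retracts is exactly \(\cont\).
Moreover, one never reaches all of \(\oFS\) by starting from fewer than \(\cont\)
of its objects and closing under retracts, bilimits, products, exponentials and
countably many further locally continuous functors. These and other consequences
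are collected in Section~\ref{sec:applications}.

The difficulty is that Scott continuous maps are very flexible. They may jump, and
they need not respect any metric or linear structure that a domain happens to
carry. The key observation is that, for domains of formal balls, monotonicity alone
bounds the total size of the jumps. Averaging a monotone map over the radius
therefore gives a Lipschitz map, and a second average gives a linear operator.
Obstructions from Banach space theory then apply.

\subsection{Related work}
Whether every FS-domain is a retract of a bifinite domain was a long-standing
question~\cite{Jung,AJ}. We understand that it has recently been answered
negatively. Chen, Kou and Lyu~\cite{CKL} already treat the FS-domains as the broader
class, and we claim no priority for that separation. Their solution of the Jung--Tix
problem uses approximation by valuations on finite posets. The separation concerns
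one particular set of building blocks, whereas our theorem applies to every
countable set of them, including the powerdomains of finite posets. To our
knowledge, the existence of a universal FS-domain had not been settled.

We borrow three ideas. The first is the domain of formal balls of a metric space,
studied by Edalat and Heckmann~\cite{EH}, which Lawson~\cite{Lawson} identified as a
source of FS-domains. The second is the linearisation of a Lipschitz map by
integration over a Hilbert cube. This is due to Godefroy and Kalton~\cite{GK} and
was applied to compact convex sets by Godefroy and Ozawa~\cite{GO}. The third is the
argument by which Johnson and Szankowski~\cite{JS} showed that no separable Banach
space contains all others as complemented subspaces. It combines the pigeonhole
principle, Pitt's theorem and subspaces of \(\ell_p\) that fail the compact
approximation property, and our final contradiction follows it. What we add is the
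passage from order to metric (Lemma~\ref{lem:radius}) and a pigeonhole argument
that needs no linear, metric or order structure on the spaces in \(\U\).

\subsection{Organisation}
\begin{description}
\item[\normalfont Section~\ref{sec:foundations}:] Conventions, FS-domains, and the
  two results on Banach spaces that we use.
\item[\normalfont Section~\ref{sec:generation}:] Generation of a dcpo by a set of
  spaces, and its closure properties.
\item[\normalfont Section~\ref{sec:balls}:] The FS-domain of formal balls of a
  compact metric space.
\item[\normalfont Section~\ref{sec:linear}:] Turning monotone maps into linear
  operators.
\item[\normalfont Section~\ref{sec:main}:] The domains \(D_p\) and the main theorem.
\item[\normalfont Section~\ref{sec:applications}:] Applications to universal
  domains, cartesian closed categories, domains of codes and computability.
\end{description}

\section{Foundations}\label{sec:foundations}

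We reason classically and use the axiom of choice. The bearing of our results on the
constructive setting is discussed in Section~\ref{sec:conclusion}.

\subsection{Domains}
Our terminology follows~\cite{AJ,dJE}. A dcpo always carries its Scott topology.
A continuous map between dcpos is therefore the same as a map preserving directed
suprema, and in particular it is monotone. We write \(E^D\) for the dcpo of
continuous maps from \(D\) to \(E\), in which order and directed suprema are
pointwise. A dcpo \(D\) is a \emph{retract} of a space \(U\) if there are continuous
maps \(s : D\to U\) and \(r : U\to D\) with \(r\circ s=\id\).

A \emph{domain} is a continuous dcpo with a least element \(\bot\). It is
\emph{countably based} if it has a countable basis. If \(B\) is a basis, then the
sets \(\{x\mid b\ll x\}\) for \(b\in B\) form a base of the Scott topology.

If \(D_\infty\) is the bilimit of a directed diagram \((D_i)\), with embeddings
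\(\varepsilon_i\) and projections \(\pi_i\), then the maps
\(\varepsilon_i\circ\pi_i\) are directed with supremum \(\id\). A domain is
\emph{bifinite} if it is a bilimit of finite posets with least elements.

\begin{definition}[FS-domain]
A continuous map \(f : D\to D\) is \emph{finitely separated} if there is a finite
set \(M\subseteq D\) such that every \(x\in D\) has some \(m\in M\) with
\(f(x)\below m\below x\). An \emph{FS-domain} is a dcpo with a least element whose
identity is a directed supremum of finitely separated maps.
\end{definition}

\begin{theorem}[{Jung~\cite{Jung}, see also~\cite[Sections 4.2 and 4.3]{AJ}}]
\label{thm:jung}
FS-domains are domains, and they include all retracts of bifinite domains. The
countably based ones form a cartesian closed category \(\oFS\), closed under
retracts. It contains every cartesian closed full subcategory of the category of
countably based domains.
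\end{theorem}

\subsection{Banach spaces}
Banach spaces are real and operators are bounded and linear. We use the following
two results without proof.

\begin{theorem}[{Szankowski~\cite{Sz}, see also~\cite[Theorem 1.g.4]{LT}}]
\label{thm:sz}
For every \(p\) with \(1\le p<2\), the space \(\ell_p\) has a closed subspace
\(Y_p\) without the compact approximation property. That is, there are a compact
set \(C\subseteq Y_p\) and \(\eta>0\) such that no compact operator
\(S : Y_p\to Y_p\) satisfies \(\norm{Sy-y}\le\eta\) for all \(y\in C\).
\end{theorem}

\begin{theorem}[{Pitt, see~\cite[Theorem 2.1.4]{AK}}]\label{thm:pitt}
If \(1\le p<q<\infty\), then every operator from a closed subspace of \(\ell_q\)
to \(\ell_p\) is compact.
\end{theorem}

\section{Generating a dcpo}\label{sec:generation}

Since our result is negative, we want a notion of being built from given spaces that
is as permissive as possible.

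\begin{definition}[Generation]
Let \(\U\) be a set of topological spaces and let \(D\) be a dcpo. A map
\(f\in D^D\) \emph{factors through} \(\U\) if \(f=r\circ s\) for some \(U\in\U\) and
continuous maps \(s : D\to U\) and \(r : U\to D\). We say that \(\U\)
\emph{generates} \(D\) if \(\id_D\) lies in the Scott closure, taken in \(D^D\), of
the set of maps that factor through \(\U\).
\end{definition}

\begin{example}\label{ex:generation}
If \(D\) is a retract of \(U\), then \(\{U\}\) generates \(D\). More generally,
\(\U\) generates \(D\) whenever \(\id_D\) is a directed supremum of maps that factor
through \(\U\).
\end{example}

\begin{lemma}\label{lem:closure}
The dcpos generated by \(\U\) are closed under retracts and bilimits.
\end{lemma}
\begin{proof}
Suppose that \(\U\) generates \(E\), and let \(s : D\to E\) and \(r : E\to D\) be
continuous. The map \(f\mapsto r\circ f\circ s\) from \(E^E\) to \(D^D\) is Scott
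continuous and preserves factoring through \(\U\). Hence \(r\circ s\) lies in the
Scott closure of the maps that factor through \(\U\). This settles retracts. For a
bilimit, it shows that this closure contains every \(\varepsilon_i\circ\pi_i\), and
so it contains their directed supremum \(\id\).
\end{proof}

In particular, the finite posets generate every retract of a bifinite domain.

Let \(\C\) be a full subcategory of the category of dcpos. A \emph{construction} on
\(\C\) is a functor \((\C^{\mathrm{op}})^m\times\C^n\to\C\) whose action on maps is
Scott continuous. Products and exponentials are constructions on \(\oFS\).

\begin{lemma}\label{lem:functor}
Let \(\Phi\) be a construction on \(\C\), and let \(\U\) be a set of objects of
\(\C\) that is closed under \(\Phi\). If \(\U\) generates the objects
\(E_1,\dots,E_k\) of \(\C\), then it generates \(\Phi(E_1,\dots,E_k)\).
\end{lemma}
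\begin{proof}
Let \(\mathcal S\) be the Scott closure of the set of endomaps of
\(\Phi(E_1,\dots,E_k)\) that factor through \(\U\). If each \(f_j : E_j\to E_j\)
factors through some \(U_j\in\U\), then \(\Phi(f_1,\dots,f_k)\) factors through
\(\Phi(U_1,\dots,U_k)\) by functoriality, so it lies in \(\mathcal S\). For fixed
\(f_2,\dots,f_k\) of this kind, the set of \(f\) with
\(\Phi(f,f_2,\dots,f_k)\in\mathcal S\) is Scott closed, and hence contains \(\id\).
Repeating the argument in each coordinate gives
\(\id=\Phi(\id,\dots,\id)\in\mathcal S\).
\end{proof}

The main theorem uses only the following consequence of generation.

\begin{lemma}\label{lem:points}
Suppose that \(\U\) generates \(D\). Given points \(x_1,\dots,x_n\) of \(D\) and
Scott open sets \(O_i\ni x_i\), there is a map \(f\) factoring through \(\U\) with
\(f(x_i)\in O_i\) for all \(i\).
\end{lemma}
\begin{proof}
Directed suprema in \(D^D\) are pointwise, so the maps \(f\) with \(f(x_i)\in O_i\)
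for all \(i\) form a Scott open neighbourhood of \(\id\).
\end{proof}

\section{Formal balls}\label{sec:balls}

The results of this section are known~\cite{EH,Lawson}. We include the short proofs
for the version with a least element that we need. Fix a nonempty compact metric
space \((K,d)\).

\begin{definition}[Formal balls, \(\Ball(K)\), \(O(x,r)\)]
A \emph{formal ball} is a pair \((x,r)\) with \emph{centre} \(x\in K\) and
\emph{radius} \(r\in[0,\infty)\). We order formal balls by
\[
  (x,r)\below(y,s) \iff d(x,y)\le r-s,
\]
and write \(\Ball(K)\) for this poset with a least element \(\bot\) added. We put
\[
  O(x,r)=\{(y,s)\mid d(x,y)+s<r\}.
\]
\end{definition}

\begin{lemma}\label{lem:sups}
A directed family of formal balls \((x_i,r_i)\) has the supremum
\((\lim x_i,\inf r_i)\), so \(\Ball(K)\) is a dcpo. Each set \(O(x,r)\) is Scott
open, and all its elements are above \((x,r)\).
\end{lemma}
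\begin{proof}
Order the indices as their balls are ordered and let \(r=\inf r_i\). For \(i\le j\)
we have \(d(x_i,x_j)\le r_i-r_j\le r_i-r\). So the centres form a Cauchy net, whose
limit \(x\) satisfies \(d(x_i,x)\le r_i-r\). Thus \((x,r)\) is an upper bound. If
\((y,s)\) is another, then \(d(x_i,y)\le r_i-s\) for all \(i\), and in the limit
\((x,r)\below(y,s)\).

The set \(O(x,r)\) is an upper set by the triangle inequality. It is open in the
product topology of \(K\times[0,\infty)\), and directed suprema are limits in that
topology, so it is Scott open. The last claim is immediate.
\end{proof}

\begin{proposition}\label{prop:fs}
The dcpo \(\Ball(K)\) is a countably based FS-domain.
\end{proposition}
\begin{proof}
For \(n\ge1\), let \(f_n(x,r)=(x,r+1/n)\) if \(r<n\), and let \(f_n\) take the value
\(\bot\) elsewhere. By Lemma~\ref{lem:sups}, these maps are continuous and form an
increasing sequence with supremum \(\id\).

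To see that \(f_n\) is finitely separated, put \(\delta=1/(4n)\) and choose a finite
\(\delta\)-dense subset \(X\) of \(K\). Let \(M\) consist of \(\bot\) and the balls
whose centre is in \(X\) and whose radius is a multiple of \(\delta\) not exceeding
\(n+1\). Given \((x,r)\) with \(r<n\), choose \((y,s)\in M\) with \(d(x,y)\le\delta\)
and \(r+\delta\le s\le r+2\delta\). Then
\((x,r+4\delta)\below(y,s)\below(x,r)\). For the remaining elements we use \(\bot\).

Finally, consider the balls \((x,q)\) with \(x\) in a fixed countable dense set and
\(q\) rational. Those with \((y,s)\in O(x,q)\) are way below \((y,s)\) by
Lemma~\ref{lem:sups}. They come arbitrarily close to \((y,s)\) in the product
topology, in which each \(O(x,q)\) is open. So they are directed with supremum
\((y,s)\). Together with \(\bot\), these balls form a countable basis.
\end{proof}

\section{From monotone maps to linear operators}\label{sec:linear}

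\subsection{Averaging over the radius}

At a fixed radius, the centre of the image of a ball under a monotone map need not
depend continuously on the centre of the ball. However, every movement of the image
centre is paid for by a decrease of the image radius, and only a bounded amount of
radius is available.

\begin{lemma}\label{lem:radius}
Let \(K\) be a nonempty compact convex subset of a Banach space, let \(L\) be a
compact subset of a Banach space \(Z\), and let \(\varphi : \Ball(K)\to\Ball(L)\) be
monotone. Let \(\epsilon,H>0\). Suppose that for all \(x\in K\) and
\(0\le r\le2\epsilon\), the value \(\varphi(x,r)\) is a formal ball
\((g(x,r),h(x,r))\) with \(h(x,r)\le H\). Then
\[
  G(x)=\frac1\epsilon\int_0^\epsilon g(x,r)\,dr
\]
defines a map \(G : K\to Z\) with Lipschitz constant at most \(2H/\epsilon\).
\end{lemma}
\begin{proof}
For \(r\le r'\le 2\epsilon\) we have \((x,r')\below(x,r)\), so that
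\(\norm{g(x,r')-g(x,r)}\le h(x,r')-h(x,r)\). Hence \(h(x,-)\) is nondecreasing and
\(g(x,-)\) has bounded variation, and both are Riemann integrable.

Let \(x,x'\in K\) with \(\delta=\norm{x-x'}\le\epsilon\), and let
\(0\le r\le\epsilon\). The ball \((x,r+\delta)\) is below both \((x,r)\) and
\((x',r)\). Applying \(\varphi\) and the triangle inequality gives
\[
  \norm{g(x,r)-g(x',r)}\le 2h(x,r+\delta)-h(x,r)-h(x',r).
\]
The same holds with \(x\) and \(x'\) exchanged. The mean of the two inequalities is
\[
  \norm{g(x,r)-g(x',r)}\le
  \bigl(h(x,r+\delta)-h(x,r)\bigr)+\bigl(h(x',r+\delta)-h(x',r)\bigr).
\]
The integral of the first bracket telescopes:
\[
  \int_0^\epsilon\bigl(h(x,r+\delta)-h(x,r)\bigr)\,dr
  =\int_\epsilon^{\epsilon+\delta}h(x,r)\,dr-\int_0^\delta h(x,r)\,dr
  \le H\delta.
\]
The same bound holds for the second bracket. Therefore
\(\norm{G(x)-G(x')}\le(2H/\epsilon)\,\delta\). For arbitrary \(x,x'\in K\), we use
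convexity to divide the segment between them into pieces of length at most
\(\epsilon\).
\end{proof}

\subsection{Averaging over a cube}

Let \(Q=[0,1]^{\{1,2,\dots\}}\) carry the product of Lebesgue measures and the metric
\(d(t,t')=\sum_n2^{-n}|t_n-t'_n|\), for which it is compact.

\begin{definition}[Marked space, \(y(t)\), \(K_y\)]
A \emph{marked space} \((Y,y)\) is a Banach space \(Y\) with a sequence
\(y_1,y_2,\dots\) whose linear span is dense and which satisfies
\(\norm{y_n}\le2^{-n}\). For \(t\in Q\) we put \(y(t)=\sum_nt_ny_n\), and we write
\(K_y=\{y(t)\mid t\in Q\}\).
\end{definition}

Every separable Banach space can be marked. In any marked space we have
\begin{equation}\label{eq:uniform}
  \norm{y(t)-y(t')}\le d(t,t'),
\end{equation}
so \(K_y\) is compact, and it is clearly convex.

The next lemma is the averaging construction of Godefroy and Kalton~\cite{GK}, in
the form that we need.

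\begin{lemma}\label{lem:cube}
Let \((Y,y)\) and \((Z,z)\) be marked spaces. Let \(G : K_y\to Z\) have Lipschitz
constant at most \(\lambda\), and suppose that \(\norm{G(y(t))-z(t)}\le\delta\) for
all \(t\in Q\). Then there is an operator \(T : Y\to Z\) with \(\norm T\le\lambda\)
and \(\norm{Ty_n-z_n}\le2\delta\) for all \(n\).
\end{lemma}
\begin{proof}
The map \(\Gamma(t)=G(y(t))\) is uniformly continuous on \(Q\). For \(i\in\{0,1\}\),
let \(F_n^i\in Z\) be its mean over the face \(t_n=i\), and put
\(w_n=F_n^1-F_n^0\). The corresponding difference of means for the map
\(t\mapsto z(t)\) is \(z_n\), so \(\norm{w_n-z_n}\le2\delta\).

We claim that every finitely supported real sequence \(a\) satisfies
\begin{equation}\label{eq:bound}
  \Bigl\lVert\sum_na_nw_n\Bigr\rVert\le\lambda\Bigl\lVert\sum_na_ny_n\Bigr\rVert.
\end{equation}
For small \(\tau>0\), consider the boxes \(Q^+=Q\cap(Q+\tau a)\) and
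\(Q^-=Q\cap(Q-\tau a)\). Translation by \(\tau a\) maps \(Q^-\) onto \(Q^+\) and
preserves the measure. Hence
\begin{equation}\label{eq:translate}
  \Bigl\lVert\int_{Q^+}\Gamma-\int_{Q^-}\Gamma\Bigr\rVert
  =\Bigl\lVert\int_{Q^-}\bigl(\Gamma(t+\tau a)-\Gamma(t)\bigr)\,dt\Bigr\rVert
  \le\lambda\tau\Bigl\lVert\sum_na_ny_n\Bigr\rVert.
\end{equation}
The box \(Q^+\) is obtained from \(Q\) by removing one slab of thickness
\(\tau|a_n|\) for each \(n\) with \(a_n\neq0\). This slab lies along the face
\(t_n=0\) if \(a_n>0\), and along the face \(t_n=1\) if \(a_n<0\). For \(Q^-\) the
opposite faces are used. The slabs overlap in a set of measure \(O(\tau^2)\). By
uniform continuity, the integral of \(\Gamma\) over the slab along \(t_n=i\) is
\(\tau|a_n|F_n^i+o(\tau)\). Therefore
\[
  \int_{Q^+}\Gamma-\int_{Q^-}\Gamma=\tau\sum_na_nw_n+o(\tau).
\]
Dividing \eqref{eq:translate} by \(\tau\) and letting \(\tau\to0\) proves
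\eqref{eq:bound}.

By \eqref{eq:bound}, the assignment \(y_n\mapsto w_n\) gives a well-defined linear
map of norm at most \(\lambda\) on the span of the \(y_n\). This span is dense, so
the map extends to the required operator.
\end{proof}

Combining the two averages, we obtain an operator from a purely order-theoretic
hypothesis. The bound on its norm does not depend on \(\epsilon\), and this is
essential in the next section.

\begin{proposition}\label{prop:linearise}
Let \((Y,y)\) and \((Z,z)\) be marked spaces and let \(\epsilon>0\). Suppose that
\(\varphi : \Ball(K_y)\to\Ball(K_z)\) is monotone and that
\[
  (z(t),5\epsilon)\below\varphi(y(t),2\epsilon)\qquad\text{for all } t\in Q.
\]
Then there is an operator \(T : Y\to Z\) with \(\norm T\le10\) and
\(\norm{Ty_n-z_n}\le10\epsilon\) for all \(n\).
\end{proposition}
\begin{proof}
For \(r\le2\epsilon\) we have \((y(t),2\epsilon)\below(y(t),r)\), so
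\(\varphi(y(t),r)\) is a formal ball above \((z(t),5\epsilon)\). Its radius is
therefore at most \(5\epsilon\), and its centre is within \(5\epsilon\) of \(z(t)\).
Lemma~\ref{lem:radius} with \(H=5\epsilon\) gives a map \(G : K_y\to Z\) with
Lipschitz constant at most \(10\). Since \(G(y(t))\) is an average of these centres,
we have \(\norm{G(y(t))-z(t)}\le5\epsilon\). Now apply Lemma~\ref{lem:cube}.
\end{proof}

\section{A continuum of FS-domains}\label{sec:main}

\begin{definition}[\(D_p\)]
For each real \(p\) with \(1\le p<2\), choose a space \(Y_p\subseteq\ell_p\) as in
Theorem~\ref{thm:sz} and a marking \(y^p\) of it. We define
\(D_p=\Ball(K_{y^p})\).
\end{definition}

By Proposition~\ref{prop:fs}, each \(D_p\) is a countably based FS-domain.

\begin{lemma}\label{lem:k}
For each \(p\) there is an integer \(k_p\ge1\) such that no compact operator
\(S : Y_p\to Y_p\) with \(\norm S\le100\) satisfies
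\(\norm{Sy^p_n-y^p_n}\le1/k_p\) for all \(n\).
\end{lemma}
\begin{proof}
Otherwise there are compact operators \(S_k\) of norm at most \(100\) with
\(S_ky^p_n\to y^p_n\) for every \(n\). The \(y^p_n\) have dense span and the \(S_k\)
are uniformly bounded, so \(S_k\) converges to the identity pointwise, and hence
uniformly on compact sets. This contradicts the choice of \(Y_p\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \(\kappa\) be an infinite cardinal. Let \(\U\) be a set of at most \(\kappa\)
topological spaces, each having a base of cardinality at most \(\kappa\). Then \(\U\)
generates \(D_p\) for at most \(\kappa\) values of \(p\).
\end{theorem}
\begin{proof}
Fix such a base for each member of \(\U\). For each integer \(k\ge1\), put
\(\epsilon_k=1/(110k)\) and fix a finite \(\epsilon_k\)-dense subset \(Q_k\) of
\(Q\). We attach a finite \emph{label} to every \(p\) such that \(\U\) generates
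\(D_p\), and then show that different values of \(p\) have different labels.

Given such a \(p\), write \(k=k_p\) and \(\epsilon=\epsilon_k\). The ball
\((y^p(t),3\epsilon)\) lies in the Scott open set \(O(y^p(t),4\epsilon)\). By
Lemma~\ref{lem:points}, we can choose \(U\in\U\) and continuous maps
\(s_p : D_p\to U\) and \(r_p : U\to D_p\) with
\[
  r_p\bigl(s_p(y^p(t),3\epsilon)\bigr)\in O(y^p(t),4\epsilon)
  \qquad\text{for all } t\in Q_k.
\]
Since \(r_p\) is continuous, we can choose for each \(t\in Q_k\) a basic open set
\(N_t\) of \(U\) with
\begin{equation}\label{eq:label}
  s_p(y^p(t),3\epsilon)\in N_t
  \qquad\text{and}\qquad
  r_p[N_t]\subseteq O(y^p(t),4\epsilon).
\end{equation}
The label of \(p\) is the tuple \(\bigl(k,U,(N_t)_{t\in Q_k}\bigr)\). There are at
most \(\kappa\) possible labels.

Suppose for a contradiction that \(p<q\) have the same label. Then we can enter \(U\)
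from one domain and leave it towards the other. The composite
\(\varphi=r_p\circ s_q : D_q\to D_p\) is continuous, and hence monotone. Using the
first half of \eqref{eq:label} for \(q\) and the second half for \(p\), we get
\[
  (y^p(t'),4\epsilon)\below\varphi(y^q(t'),3\epsilon)
  \qquad\text{for all } t'\in Q_k.
\]
For arbitrary \(t\in Q\), choose \(t'\in Q_k\) with \(d(t,t')\le\epsilon\). By
\eqref{eq:uniform}, applied in both \(Y_p\) and \(Y_q\), and by monotonicity,
\[
  (y^p(t),5\epsilon)\below(y^p(t'),4\epsilon)
  \below\varphi(y^q(t'),3\epsilon)\below\varphi(y^q(t),2\epsilon).
\]
Proposition~\ref{prop:linearise} now gives an operator \(T : Y_q\to Y_p\) with
\[
  \norm T\le10 \qquad\text{and}\qquad
  \norm{Ty^q_n-y^p_n}\le10\epsilon \quad\text{for all } n.
\]
The same argument applied to \(r_q\circ s_p\) gives an operator \(T' : Y_p\to Y_q\)
with
\[
  \norm{T'}\le10 \qquad\text{and}\qquad
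  \norm{T'y^p_n-y^q_n}\le10\epsilon \quad\text{for all } n.
\]
Since \(p<q\), the operator \(T\) is compact by Theorem~\ref{thm:pitt}. So
\(S=T'\circ T\) is a compact operator on \(Y_q\) of norm at most \(100\). For every
\(n\) it satisfies
\[
  \norm{Sy^q_n-y^q_n}
  \le\norm{T'}\,\norm{Ty^q_n-y^p_n}+\norm{T'y^p_n-y^q_n}
  \le110\epsilon=1/k.
\]
As \(k=k_q\), this contradicts Lemma~\ref{lem:k}.
\end{proof}

\begin{remark}
The proof never uses that the sets \(N_t\) are open. It is therefore enough that each
member of \(\U\) has a \emph{network} of cardinality at most \(\kappa\), that is, a
family of subsets such that every open set is a union of some of them. So the theorem
also applies to all continuous images of countably based spaces, and in particular to
their quotients.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Universal domains}

\begin{corollary}\label{cor:universal}
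A countably based domain has \(D_p\) as a retract for only countably many \(p\). In
particular, the category \(\oFS\) has no universal object.
\end{corollary}
\begin{proof}
Combine Example~\ref{ex:generation} and Theorem~\ref{thm:main}.
\end{proof}

Thus no countably based model of the untyped \(\lambda\)-calculus has all objects of
\(\oFS\) among its retracts. We can say exactly how large a basis must be for this to
become possible.

\begin{theorem}\label{thm:threshold}
The least cardinality of a basis of a domain that has every object of \(\oFS\) as a
retract is \(\cont\). It is attained by an FS-domain.
\end{theorem}
\begin{proof}
A basis of smaller cardinality is impossible by Theorem~\ref{thm:main}, because there
are \(\cont\) values of \(p\).

Conversely, a countably based domain is the round ideal completion of a relation on a
countable set~\cite[Section~2.2.6]{AJ}. So \(\oFS\) has a family \((E_i)_{i\in I}\) of
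representatives up to isomorphism with \(|I|\le\cont\). Let \(E\) be their product.
Each \(E_i\) is a retract of \(E\), by filling the other coordinates with \(\bot\).
The tuples of basis elements that are \(\bot\) outside a finite set of coordinates
form a basis of \(E\) of cardinality at most \(\cont\).

Finally, fix for each \(i\) a directed family of finitely separated maps with supremum
\(\id_{E_i}\). Consider the endomaps of \(E\) that apply members of these families in
finitely many coordinates and are \(\bot\) in the others. They are finitely separated
and directed, with supremum \(\id_E\). So \(E\) is an FS-domain.
\end{proof}

\subsection{Cartesian closed categories}

Adding type constructors to the building blocks does not help.

\begin{theorem}\label{thm:generators}
Suppose we are given fewer than \(\cont\) objects of \(\oFS\) and fewer than
\(\cont\) constructions on \(\oFS\). Then some \(D_p\) lies outside the least class of
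objects of \(\oFS\) that contains the given objects and is closed, within \(\oFS\),
under the given constructions, retracts and bilimits.
\end{theorem}
\begin{proof}
Let \(\U\) be the closure of the given objects under the given constructions. These
have finitely many arguments, so \(|\U|\le\kappa\) for some infinite
\(\kappa<\cont\). By Lemmas~\ref{lem:closure} and~\ref{lem:functor}, every member of
the class is generated by \(\U\). By Theorem~\ref{thm:main}, some \(D_p\) is not.
\end{proof}

\begin{corollary}
There are at least \(\cont\) distinct cartesian closed full subcategories of \(\oFS\)
that are closed under retracts and contain all countably based retracts of bifinite
domains.
\end{corollary}
\begin{proof}
Take \(D_p\) together with one copy of each finite poset with a least element, and let
\(\U_p\) be the closure of this set under binary products and exponentials. This is a
countable set of objects of \(\oFS\). Let \(\C_p\) consist of the objects of \(\oFS\)
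that it generates. By Theorem~\ref{thm:jung} and Lemmas~\ref{lem:closure}
and~\ref{lem:functor}, the category \(\C_p\) has the required properties. It contains
\(D_p\), but it contains \(D_q\) for only countably many \(q\). So there are \(\cont\)
distinct categories among the \(\C_p\).
\end{proof}

The probabilistic and subprobabilistic powerdomains of a finite poset are countably
based continuous dcpos~\cite{Jones}, and there are countably many of them up to
isomorphism. Hence Theorem~\ref{thm:main} also limits the reach of approximation by
finite valuations (cf.~\cite{CKL}).

\begin{corollary}
For all but countably many \(p\), the identity on \(D_p\) is not a directed supremum
of maps that factor through probabilistic or subprobabilistic powerdomains of finite
posets.
\end{corollary}

\subsection{Domains of codes}

Information systems give a second way of collecting many domains into one: the
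presentations themselves are ordered, and directed suprema of presentations describe
bilimits~\cite{LW}. No device of this kind can present all of \(\oFS\) with a
countable basis of codes.

\begin{definition}[Continuous family]
A \emph{continuous family} over a dcpo \(A\) assigns a domain \(E_a\) to each
\(a\in A\) and, functorially, an embedding-projection pair from \(E_a\) to \(E_{a'}\)
to each \(a\below a'\), in such a way that directed suprema are sent to bilimits.
\end{definition}

\begin{corollary}
Let \((E_a)_{a\in A}\) be a continuous family of countably based domains over a
continuous dcpo \(A\) with a countable basis. Then only countably many \(D_p\) are
retracts of some \(E_a\).
\end{corollary}
\begin{proof}
Let \(B\) be a countable basis of \(A\). Each \(E_a\) is the bilimit of the \(E_b\)
with \(b\in B\) and \(b\ll a\). By Lemma~\ref{lem:closure}, the countable set
\(\{E_b\mid b\in B\}\) generates every retract of every \(E_a\). Now apply
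Theorem~\ref{thm:main}.
\end{proof}

\subsection{Computability}

Call a domain \emph{effectively given} if it is isomorphic to the round ideal
completion of a recursively enumerable abstract basis. A countably based continuous
lattice, however complicated, is always a retract of an effectively given domain,
namely the powerset of the natural numbers. This fails for FS-domains.

\begin{corollary}
For all but countably many \(p\), the domain \(D_p\) is not a retract of any
effectively given domain, nor of any bilimit of such domains.
\end{corollary}
\begin{proof}
Up to isomorphism there are countably many effectively given domains, and each is
countably based. Apply Lemma~\ref{lem:closure} and Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For algebraic domains, Smyth's largest cartesian closed category is generated by the
finite posets and has a universal object. We have shown that both features are lost
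for continuous domains, and that no countable enlargement of the set of finite posets
restores them. The reason is that FS-domains contain enough of the geometry of
separable Banach spaces to inherit its lack of a universal object.

Our proof is classical and has not been formalised. It nevertheless constrains the
constructive programme of~\cite{dJE}, whose foundation is compatible with excluded
middle and choice. Under these principles the type of propositions is small. The
presentation by round ideals given there then shows that a dcpo with a countable basis
is small, and hence is a dcpo in the ordinary sense. So no construction in that
foundation can produce a universal countably based FS-domain. An extension of their
theory of exponentials to all of \(\oFS\) will have to work with finite separation
directly, since it cannot be reduced by retracts to a countable class of examples.

Because it rests on counting, our argument does not name, for a given countably based
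domain \(U\), a particular \(p\) such that \(D_p\) is not a retract of \(U\). We leave
open whether such an FS-domain can be computed from a presentation of \(U\).

\begin{thebibliography}{99}

\bibitem{AJ} S.~Abramsky and A.~Jung. Domain theory. In \emph{Handbook of Logic in
Computer Science}, volume~3, pages 1--168. Clarendon Press, 1994.

\bibitem{AK} F.~Albiac and N.~J.~Kalton. \emph{Topics in Banach Space Theory}.
Graduate Texts in Mathematics 233. Springer, 2006.

\bibitem{CKL} Y.~Chen, H.~Kou and Z.~Lyu. Finite-valuation approximable structures:
a solution to the Jung--Tix problem of probabilistic powerdomains.
arXiv:2608.03073, 2026.

\bibitem{EH} A.~Edalat and R.~Heckmann. A computational model for metric spaces.
\emph{Theoretical Computer Science} 193:53--73, 1998.

\bibitem{GK} G.~Godefroy and N.~J.~Kalton. Lipschitz-free Banach spaces.
\emph{Studia Mathematica} 159:121--141, 2003.

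\bibitem{GO} G.~Godefroy and N.~Ozawa. Free Banach spaces and the approximation
properties. \emph{Proceedings of the American Mathematical Society}
142:1681--1687, 2014.

\bibitem{Gunter} C.~A.~Gunter. Universal profinite domains. \emph{Information and
Computation} 72:1--30, 1987.

\bibitem{JS} W.~B.~Johnson and A.~Szankowski. Complementably universal Banach spaces.
\emph{Studia Mathematica} 58:91--97, 1976.

\bibitem{Jones} C.~Jones. \emph{Probabilistic Non-determinism}. PhD thesis,
University of Edinburgh, 1990.

\bibitem{dJE} T.~de~Jong and M.~H.~Escard\'o. Continuous and algebraic domains in
univalent foundations. arXiv preprint, July 2024.

\bibitem{Jung} A.~Jung. The classification of continuous domains. In \emph{Fifth
Annual IEEE Symposium on Logic in Computer Science}, pages 35--40, 1990.

\bibitem{LW} K.~G.~Larsen and G.~Winskel. Using information systems to solve recursive
domain equations. \emph{Information and Computation} 91:232--258, 1991.

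\bibitem{Lawson} J.~D.~Lawson. Metric spaces and FS-domains. \emph{Theoretical
Computer Science} 405:73--74, 2008.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach Spaces II:
Function Spaces}. Springer, 1979.

\bibitem{Plotkin} G.~Plotkin. \(\mathbb T^\omega\) as a universal domain.
\emph{Journal of Computer and System Sciences} 17:209--236, 1978.

\bibitem{Scott72} D.~S.~Scott. Continuous lattices. In \emph{Toposes, Algebraic
Geometry and Logic}, Lecture Notes in Mathematics 274, pages 97--136. Springer, 1972.

\bibitem{Scott76} D.~S.~Scott. Data types as lattices. \emph{SIAM Journal on
Computing} 5:522--587, 1976.

\bibitem{Scott82} D.~S.~Scott. Lectures on a mathematical theory of computation. In
\emph{Theoretical Foundations of Programming Methodology}, pages 145--292.
Springer, 1982.

\bibitem{Smyth} M.~B.~Smyth. The largest cartesian closed category of domains.
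\emph{Theoretical Computer Science} 27:109--119, 1983.

\bibitem{Sz} A.~Szankowski. Subspaces without the approximation property.
\emph{Israel Journal of Mathematics} 30:123--129, 1978.

\end{thebibliography}

\end{document}
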